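\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Jumps, circles, and gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
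For every $k\geq 2$ we show that the jump of the normal bundle from $\OO(1)\oplus\OO(1)$ to $\OO(k)\oplus\OO(2-k)$ takes place in the twistor space of a complete Riemannian ALE metric. For a multi--centre Gibbons--Hawking metric and $k\geq3$ it takes place if and only if some circle passes through exactly $k$ centres, and we determine the resulting singularities of the Kodaira moduli space. One complete metric with infinitely many centres has jumps for all $k$ at once. A real line can jump only if $k$ is even, and every even $k$ occurs for dihedral ALE metrics with centres on an ellipse. For ALE metrics $k$ is at most the Coxeter number, and this bound is attained in types $A_n$ and $D_{2n}$.
\end{abstract}
\maketitle

\section{Introduction}
In Penrose's twistor theory \cite{penrose,HKLR} the points of a hyper--K\"ahler four--manifold $M$ are sections, with normal bundle $\OO(1)\oplus\OO(1)$, of a holomorphic fibration $\ZZ\to\CP^1$. Deforming these sections gives a complexification $M_\C$ of $M$. At special points of $M_\C$ the normal bundle can become $\OO(k)\oplus\OO(2-k)$ with $k\geq 2$. We call such a point a jump of order $k$.

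Jumps of order two go back to Hitchin's work on the multi--centre metrics \cite{H79}. They underlie folded hyper--K\"ahler geometry \cite{Hfold,biquard}, and have been studied in all dimensions by Bielawski and Peternell \cite{BP}. Dunajski, Gundry and Tod \cite[Theorem 3.1]{DGT} constructed, for each $k$, a twistor space with a curve of lines with normal bundle $\OO(k)\oplus\OO(2-k)$, preserved by a tri--holomorphic Killing vector (see also \cite{DT,gundry}). Their twistor spaces are built for this purpose from patching relations, one for each $k$, and for $k>2$ they give singular metrics which are holomorphic or of neutral signature. The same paper contains a separate Riemannian example with $k=4$.

We shall show that jumps of every order occur for complete Riemannian metrics. For the multi--centre metrics they can be classified: if $k\geq 3$ then
\[
\mbox{a jump of order $k$ exists}\quad\Longleftrightarrow\quad
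\mbox{some circle contains exactly $k$ centres}.
\]
As in \cite{DGT}, these jumps form curves preserved by a tri--holomorphic Killing vector. We shall also settle which orders are compatible with the Riemannian reality conditions on the jumping line itself. They are exactly the even ones.

In the next Section we fix the definitions, and note that a real jump has even order, and that for ALE metrics the order is bounded by the Coxeter number. In Section \ref{sec_circles} we prove the classification above (Theorem \ref{theo_circles}), and show that transversally to a curve of jumps $M_\C$ is a cone cut out by $k-3$ quadrics in $\C^k$. In Section \ref{sec_cascade} we find that the gap in the cascade of intermediate jumps left in \cite[\S5]{DGT} cannot be filled in the examples of that paper. On the other hand all of
\[
\OO(2)\oplus\OO,\quad \OO(3)\oplus\OO(-1),\quad\dots,\quad\OO(k)\oplus\OO(2-k)
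\]
occur for one ALE metric, and the whole infinite sequence occurs for one complete metric (Theorem \ref{theo_cascade}). Finally in Section \ref{sec_real} we construct real jumps of all even orders for dihedral ALE metrics (Theorems \ref{theo_real} and \ref{theo_even}). Each of them is a limit of real lines with normal bundle $\OO(1)\oplus\OO(1)$.

We use the known twistor spaces of these metrics, and the known ways of finding their generic sections: factorisation of polynomials in the cyclic case \cite{H79}, and a constraint on a divisor on an elliptic curve in the dihedral case \cite{CK,CH,Hnodal}. The work consists of finding the special sections, and proving that they lie in the same irreducible family as the points of $M$.

\section{Lines and their orders}
\label{sec_lines}
Let $(M,g)$ be a connected Riemannian hyper--K\"ahler four--manifold. Its twistor space $\ZZ$ is diffeomorphic to $M\times S^2$. It has a holomorphic projection to $\CP^1$, an $\OO(2)$--valued symplectic form on the fibres, and an anti--holomorphic involution $\sigma$ covering $\lambda\mapsto-1/\bar\lambda$. A {\em line} is a holomorphic section of $\ZZ\to\CP^1$, and it is {\em real} if it is preserved by $\sigma$. The normal bundle $N$ of a line has degree two, so
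\[
N=\OO(k)\oplus\OO(2-k)
\]
for a unique $k\geq1$, the {\em order} of the line.

The lines form a complex space, which we take with its reduced structure. Near a given line this space embeds in $H^0(N)$, and it is smooth of dimension $h^0(N)$ if $H^1(N)=0$ \cite{kodaira,douady}. The points of $M$ give a connected family of real lines of order one, which therefore lies in a unique irreducible component $M_\C$. This is the Kodaira moduli space. A {\em jump of order} $k\geq2$ is a line of order $k$ which belongs to $M_\C$. By semicontinuity the jumps form a proper analytic subset of $M_\C$, so each of them is a limit of lines of order one.

We identify $\C^3$ with $H^0(\CP^1,\OO(2))$ by sending $\bR=(X,Y,Z)$ to
\[
R(\lambda)=\bR\cdot\xi(\lambda)=(X+\ii Y)+2Z\lambda-(X-\ii Y)\lambda^2,\qquad
\xi=(1-\lambda^2,\ \ii(1+\lambda^2),\ 2\lambda).
\]
A bold letter and the corresponding light letter will always be related in this way. The dot product is complex bilinear, $\xi\cdot\xi=0$, and the discriminant of $R$ is $4\,\bR\cdot\bR$. The standard real structure on sections of $\OO(2j)$ is $f^\sigma(\lambda)=(-\lambda^2)^j\overline{f(-1/\bar\lambda)}$. For $j=1$ it fixes $\R^3$.

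Orders will be computed by counting zeros of vector fields.
\begin{lemma}
\label{lem_zeros}
Suppose that $N\otimes\OO(l)$ has a section with exactly $e+l$ zeros, counted with multiplicity. If $e\geq1$ then the line has order $e$. If $e=0$ then its order is at most two.
\end{lemma}
\begin{proof}
The section gives an exact sequence $0\to\OO(e)\to N\to\OO(2-e)\to0$. If $e\geq1$ it splits, as $H^1(\OO(2e-2))=0$. If $e=0$ it shows that $H^0(N\otimes\OO(-3))=0$.
\end{proof}

\subsection{Two obstructions}
\label{sub_obstr}
By Kronheimer's theorems \cite{K1,K2} (see \cite[\S4]{Hcentral} for a summary), the twistor space of a hyper--K\"ahler ALE metric asymptotic to $\C^2/\Gamma$, $\Gamma\neq1$, maps onto a hypersurface
\[
\ZZ'\subset\OO(d_1)\oplus\OO(d_2)\oplus\OO(d_3).
\]
This map is the minimal resolution on each fibre over $\CP^1$, and only finitely many fibres of $\ZZ'$ are singular. The $d_i$ are the degrees of the basic invariants of $\Gamma$:
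\[
\begin{array}{ccccc}
A_{n-1}&D_n&E_6&E_7&E_8\\
(n,n,2)&(2n-2,2n-4,4)&(12,8,6)&(18,12,8)&(30,20,12).
\end{array}
\]
The largest of them is the Coxeter number $h$.
\begin{prop}
\label{prop_obstr}
In any twistor space as above, the order of a real line is one or is even. If $(M,g)$ is ALE with Coxeter number $h$, then every line has order at most $h$.
\end{prop}
\begin{proof}
If $k\geq2$ then the subbundle $\OO(k)\subset N$ is unique, so for a real line it is preserved by $\sigma$. The resulting anti--linear involution of $H^0(\OO(k))$ fixes a non--zero section. The $k$ zeros of this section come in antipodal pairs, so $k$ is even.

In the ALE case the derivative of $\ZZ\to\ZZ'$ maps $N$ to $\bigoplus\OO(d_i)$, injectively for all but finitely many $\lambda$. Thus $\OO(k)$ has a non--zero map to some $\OO(d_i)$.
\end{proof}

\section{Jumps from circles}
\label{sec_circles}
Let $\{\bp_i\}$ be a non--empty, finite or countable, set of distinct points of $\R^3$ such that $\sum(1+|\bp_i|)^{-1}<\infty$, and let $\epsilon\geq0$. The multi--centre metric
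\begin{equation}
\label{GH}
g=V\,d\bR\cdot d\bR+V^{-1}(dT+A)^2,\qquad
V=\epsilon+\frac12\sum_i\frac1{|\bR-\bp_i|},\qquad dV=*dA,
\end{equation}
is a complete hyper--K\"ahler metric on a manifold $M\to\R^3$ \cite{GH,AKL}. The tri--holomorphic Killing vector $K=\p/\p T$ generates a circle action, which is free except for one fixed point over each centre. With $n$ centres the metric is ALE of type $A_{n-1}$ if $\epsilon=0$, and ALF if $\epsilon>0$.

\subsection{The twistor space}
We recall Hitchin's description \cite{H79}, in a form which allows infinitely many centres. A point $(\lambda,\eta)$ in the total space of $\OO(2)$ is an oriented geodesic $\{\bR\in\R^3: R(\lambda)=\eta\}$. Its direction is a unit vector $\bn(\lambda)$, with $\bn(0)=(0,0,1)$. The holomorphic moment map $\eta:\ZZ\to\OO(2)$ of $K$ sends a point over $(\bR,\lambda)$ to $R(\lambda)$, so its fibres are the preimages in $M$ of geodesics.

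The circle action extends to an action of $\C^*$ on $\ZZ$. Indeed, the additional flow moves along the geodesics with speed $V^{-1}$, and it is complete because the integral of $V$ diverges both at infinity and at the centres. The fixed set is the union of the lines $L_i$ corresponding to the centres. Away from them $\eta$ is a submersion, the action is free, and the orbits are the preimages of the open intervals into which the centres cut the geodesics.

The divisor of $\eta-p_i$ is $D_i^++D_i^-$, where $D_i^\pm$ consists of the points with $\bR\in\bp_i\pm\R_{\geq0}\,\bn(\lambda)$. Linearising the action near a point of $L_i$ gives coordinates $(\lambda,u,v)$ in which, for a suitable choice of the sign of $K$,
\begin{equation}
\label{local}
K=\ii(u\p_u-v\p_v),\qquad \eta-p_i=uv,\qquad D_i^-=\{u=0\},\qquad D_i^+=\{v=0\}.
\end{equation}
We have $D_i^+\cap D_i^-=L_i$. Both surfaces are smooth; at points of $L_j$, $j\ne i$, this holds because $p_i-p_j$ has simple roots.

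Fix an open ball $\BB\subset\R^3$, and let $n$ be the number of centres in it. Until the end of Section \ref{sub_moduli} the indices refer to these centres only. Let $\mathcal T\subset\OO(2)$ be the set of geodesics which meet $\BB$, and let $\ZZ_\BB\subset\ZZ$ be the union of the $\C^*$--orbits of the points over $\BB$.

The open set $\ZZ_\BB\setminus\bigcup D_i^-$ contains one orbit over each geodesic in $\mathcal T$, so it is a principal $\C^*$--bundle over $\mathcal T$. If $\mathcal L$ is the associated line bundle, then $\eta^*\mathcal L$ has a nowhere vanishing tautological section $x$ of weight one on this open set. Consider a point of $L_i$ whose geodesic contains no other centre. In the coordinates (\ref{local}) the ratio $x/u$ is a non--vanishing function of $(\lambda,uv)$, so $x$ extends with a simple zero along $D_i^-$. By equivariance $x$ extends to the complement of finitely many curves in $\ZZ_\BB$, and by the Hartogs theorem to all of $\ZZ_\BB$, with
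\begin{equation}
\label{divx}
\dv x=\sum_iD_i^-.
\end{equation}

This gives charts on $\ZZ_\BB$. Suppose that the centres on a geodesic $\ell\in\mathcal T$ are $\bp_1,\dots,\bp_l$, in this order, and let $1\leq j\leq l$. Trivialise $\mathcal L$ on a small neighbourhood $W$ of $\ell$. From $\ZZ_\BB|_W$ remove the surfaces $D_i^-$ with $i<j$, and $D_i^+$ with $j<i\leq l$. On what is left the functions
\begin{equation}
\label{chart}
u=x\prod_{j<i\leq l}(\eta-p_i)^{-1},\qquad v=(\eta-p_j)/u
\end{equation}
are holomorphic, with divisors $D_j^-$ and $D_j^+$. The map $(\lambda,u,v)$ is bijective on each fibre of $\eta$, and so is a biholomorphism onto $\{(\lambda,u,v):(\lambda,p_j+uv)\in W\}$.

\subsection{The Kodaira moduli space}
\label{sub_moduli}
A line $L$ projects to a section $Q=\eta|_L$ of $\OO(2)$. The lines of $M$, and hence all lines of $M_\C$, have intersection number one with each $D_i^\pm$. Let $M_\BB$ be the set of all lines in $\ZZ_\BB$ which have these intersection numbers and satisfy $Q\neq p_i$ for all $i$. It is open in the space of lines. A line in $M_\BB$ meets $D_i^-$ over one point $\alpha_i\in\CP^1$, and $D_i^+$ over one point $\beta_i$, and these are the two roots of $Q-p_i$.

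The sections $Q$ with image in $\mathcal T$ form a convex open set $\Omega\subset\C^3$ which contains $\BB$. An ordering of the roots of a non--zero quadratic is a choice of a square root of its discriminant. Thus $(Q,\alpha_i,\beta_i)$ is a point of
\begin{equation}
\label{Ycyc}
\YY=\{(\bQ,r_1,\dots,r_n):\ \bQ\in\Omega\setminus\{\bp_1,\dots,\bp_n\},\quad r_i^2=(\bQ-\bp_i)\cdot(\bQ-\bp_i)\}.
\end{equation}
For $i\neq j$ let $\lambda_{ij}$ be the point at which $\bn$ has the direction of $\bp_j-\bp_i$. The surfaces $D_i^-$ and $D_j^+$ do not meet over $\lambda_{ij}$, so the point lies in the open subset $\YY^\circ\subset\YY$ where
\begin{equation}
\label{admissible}
(\alpha_i,\beta_j)\neq(\lambda_{ij},\lambda_{ij})\qquad\mbox{for all }i\neq j.
\end{equation}
\begin{prop}
\label{prop_cyc}
The space $M_\BB$ is a principal $\C^*$--bundle over $\YY^\circ$, and it is contained in $M_\C$. Every $Q\in\Omega$ other than the $p_i$ is the projection of a line in $M_\BB$.
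\end{prop}
\begin{proof}
Restricting (\ref{divx}) to a line of $M$ shows that $Q^*\mathcal L$ has degree $n$ for one, and so for all, $Q\in\Omega$. The sections $x$ of $Q^*\mathcal L$ with divisor $\sum\alpha_i$ therefore form a principal $\C^*$--bundle over $\YY^\circ$. The space $M_\BB$ maps holomorphically to this bundle, and we construct the inverse.

The pair $(Q,x)$ defines a section of $\ZZ_\BB$ away from the roots of the $Q-p_i$. Let $\lambda_0$ be such a root, and let $\bp_1,\dots,\bp_l$ be the centres on the geodesic $Q(\lambda_0)$, in order. Let $j$ be the first index with $\alpha_j=\lambda_0$, or $j=l$ if there is none. Then $\alpha_i\neq\lambda_0$ for $i<j$, and (\ref{admissible}) gives $\beta_i\neq\lambda_0$ for $j<i\leq l$. Near $\lambda_0$ the coordinates (\ref{chart}) are therefore non--vanishing multiples of $\lambda-\alpha_j$ and $\lambda-\beta_j$, and the same is true for all nearby data. Thus the section extends across $\lambda_0$, holomorphically in the data. The chart omits $D_i^-$ for $i<j$ and $D_i^+$ for $j<i\leq l$, so the resulting line meets each $D_i^-$ over $\alpha_i$, and each $D_i^+$ over $\beta_i$, as required.

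The space $\YY$ is finite and flat over $\Omega\setminus\{\bp_i\}$, and branched along the $n$ null cones $r_i^2=0$. Each cone has a smooth point in $\Omega$, close to its vertex, which lies on no other cone. A small loop around the cone at that point changes the sign of $r_i$ only. Hence $\YY$ is irreducible, and so is $\YY^\circ$, being the complement of an analytic subset. Thus $M_\BB$ is irreducible. It is open in the space of lines and contains points of $M$, so $M_\BB\subset M_\C$.

It remains to satisfy (\ref{admissible}) for a given $Q$. Regard $p_i-Q$ as a vector field on $\CP^1$. Its derivative at a zero $\lambda_0$ is $2(\bp_i-\bQ)\cdot\bn(\lambda_0)$, as one sees by rotating $\lambda_0$ to $0$. The derivatives at the two zeros are opposite, so the zeros can be labelled in such a way that
\[
\re\,(\bp_i-\bQ)\cdot\bn(\alpha_i)\geq0\geq\re\,(\bp_i-\bQ)\cdot\bn(\beta_i).
\]
If $\alpha_i=\beta_j=\lambda_{ij}$ then subtraction gives $(\bp_j-\bp_i)\cdot\bn(\lambda_{ij})\leq0$, which is false.
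\end{proof}

Write $\bQ=\mathbf a+\ii\mathbf b$ with $\mathbf a,\mathbf b\in\R^3$. A real point $\bp$ satisfies $(\bQ-\bp)\cdot(\bQ-\bp)=0$ if and only if
\begin{equation}
\label{ring}
|\bp-\mathbf a|=|\mathbf b|,\qquad \mathbf b\cdot(\bp-\mathbf a)=0.
\end{equation}
For $\mathbf b\neq0$ this is a circle, and each circle in $\R^3$ comes from exactly two points $\bQ,\overline{\bQ}$. This correspondence is classical, and is familiar from the description of the Kerr ring by a complex shift \cite{newman}. Straight lines will not count as circles.

\begin{theo}
\label{theo_circles}
Let $(M,g)$ be any multi--centre metric (\ref{GH}), and let $k\geq3$.
\begin{enumerate}
\item There is a jump of order $k$ if and only if some circle in $\R^3$ contains exactly $k$ centres. There is a jump of order two whenever there are at least two centres.
\item The jumps of order $k$ form disjoint curves in $M_\C$, each a free orbit of the $\C^*$--action generated by $K$. None of these jumps is real. With finitely many centres there are finitely many such curves.
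\item Near a jump which corresponds to a circle through $\bp_1,\dots,\bp_k$, the space $M_\C$ is isomorphic to a neighbourhood of the origin in the product of $\C$ and the cone
\begin{equation}
\label{cone}
\Big\{r\in\C^k:\ \sum_{i=1}^kc_ir_i^2=0\quad\mbox{whenever}\quad\sum_{i=1}^k c_i=0,\ \ \sum_{i=1}^k c_i\bp_i=0\Big\}.
\end{equation}
\end{enumerate}
\end{theo}
\begin{proof}
Let $L\in M_\C$, and suppose first that $Q=p_i$ for some $i$. We claim that $L$ has order at most two. This is clear if $L=L_i$. Otherwise $L$ lies in one of the surfaces $D=D_i^\pm$, and $K$ is a non--zero section of its normal bundle $\OO(e)$ in $D$. Thus $e\geq0$, and if $e\leq2$ the claim follows from Lemma \ref{lem_zeros}. If $e\geq3$ then $N=\OO(e)\oplus\OO(2-e)$ and $h^0(N)=e+1$. By Kodaira's theorem the deformations of $L$ inside $D$ form a manifold of this dimension, so they fill a neighbourhood of $L$ in the space of all lines. They all have order $e$, which contradicts $L\in M_\C$.

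Now let $Q\neq p_i$ for all $i$. The section $K|_L$ of $N$ vanishes where $L$ meets one of the curves $L_i=D_i^+\cap D_i^-$. This happens if and only if $\alpha_i=\beta_i$, that is $(\bQ-\bp_i)\cdot(\bQ-\bp_i)=0$. The zero is then simple by (\ref{local}), as $L\cdot D_i^\pm=1$. Therefore the number $d$ of zeros of $K|_L$ is the number of centres on the circle (\ref{ring}), and $d=0$ if $Q$ is real. By Lemma \ref{lem_zeros} the order of $L$ is $d$ if $d\geq1$, and is at most two if $d=0$.

Conversely, given a circle, take $\BB$ so large that a corresponding $Q$ lies in $\Omega$. Proposition \ref{prop_cyc} gives a line of $M_\C$ over $Q$. Any two centres lie on a circle which avoids the others, so we have proved (1).

Each jump of order $k\geq3$ belongs to $M_\BB$ for a large $\BB$. The centres determine countably many circles, or finitely many if their number is finite, and $\YY$ has finitely many points over each $Q$. Together with Proposition \ref{prop_cyc} this gives (2).

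For (3) we need the germ of $\YY$. The coordinates $r_i$ which do not vanish at the jump are locally functions of $\bQ$, and can be omitted. Take the circle to be $X^2+Y^2=b^2$, $Z=0$, so that $\bp_i=(X_i,Y_i,0)$ for $i\leq k$, and the jump lies over $(0,0,\pm\ii b)$. The functions $t_0=\bQ\cdot\bQ+b^2$, $t_1=-2\bQ_1$, $t_2=-2\bQ_2$ are coordinates centred at this point, and (\ref{Ycyc}) becomes
\[
r_i^2=t_0+t_1X_i+t_2Y_i,\qquad i=1,\dots,k.
\]
Three points of a circle are never collinear, so $(t_0,t_1,t_2)$ can be eliminated. The result is (\ref{cone}).
\end{proof}

The cone (\ref{cone}) is a complete intersection of $k-3$ quadrics. Its base is a smooth surface in $\CP^{k-1}$ with canonical bundle $\OO(k-6)$, one of the Kummer coverings of $\CP^2$ branched along $k$ lines studied in \cite{hirzebruch}. For $k=4$ we get the ordinary double point which also appears in \cite{DGT}. The base is a del Pezzo surface for $k=5$, a K3 surface for $k=6$, and of general type for $k\geq7$. As $H^1(N)=0$ for lines of order at most three, the singular points of $M_\C$ are exactly the jumps of order at least four.

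\subsection{Example with $k$ centres on a circle}
\label{sub_example}
Let $\epsilon=0$ and $\bp_j=(\cos\theta_j,\sin\theta_j,0)$ for $j=1,\dots,k$. The metric is ALE of type $A_{k-1}$, and $\ZZ'$ is the hypersurface $xy=\prod(\eta-p_j)$. Since $2\ii\lambda-p_j=e^{-\ii\theta_j}(\lambda+\ii e^{\ii\theta_j})^2$, a curve of jumps of order $k$ is given by
\[
\eta=2\ii\lambda,\qquad x=cf,\qquad y=c^{-1}f,\qquad
f=\prod_{j=1}^ke^{-\ii\theta_j/2}(\lambda+\ii e^{\ii\theta_j}),\qquad c\in\C^*.
\]
Here $k=h$, so these jumps attain the bound of Proposition \ref{prop_obstr}.

The requirement that a jump belongs to $M_\C$ matters. For any position of the $k$ centres the equations $\eta=p_1$, $y=0$, with $x$ a general section of $\OO(k)$, define a line of order $k$. For $k\geq3$ the proof above shows that this line is not a limit of lines of order one.

\section{Cascades of jumps}
\label{sec_cascade}
The twistor spaces of \cite[Theorem 3.1]{DGT} are glued from two charts by
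\[
\widetilde Q=\lambda^{-k}Q,\qquad\tilde\tau=\lambda^{k-2}\tau+a\lambda^{-2}Q^2,\qquad a\neq0.
\]
In \cite[\S5]{DGT} lines of all orders up to $k$ were found for $k\leq6$, but no line of order three was found for $k=7$. In fact there are no lines of order $j$ with $3\leq j<k/2$. To see this, apply Lemma \ref{lem_zeros} to the vector field
\[
\p_{\widetilde Q}=\lambda^k\p_Q-2aQ\,\p_\tau.
\]
A line of order $j\geq3$ must have $j=\min(k,\ord_0Q)$. Along this line $\lambda^2\tilde\tau=\lambda^k\tau+aQ^2$ is a polynomial of degree at most two which is divisible by $\lambda^3$. It therefore vanishes, so $2\ord_0Q\geq k$.

For multi--centre metrics the orders above three can be prescribed freely.
\begin{theo}
\label{theo_cascade}
For any subset $J\subset\{4,5,6,\dots\}$ there is a complete hyper--K\"ahler four--manifold for which the set of orders of jumps is exactly $\{2,3\}\cup J$. If $J$ is finite, it can be taken to be ALE. In particular one twistor space contains jumps from $\OO(1)\oplus\OO(1)$ to $\OO(k)\oplus\OO(2-k)$ for all $k\geq2$.
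\end{theo}
\begin{proof}
For $k\in\{3\}\cup J$ choose disjoint circles $C_k$, with $C_k$ at distance at least $k^3$ from the origin. Place $k$ centres on $C_k$, one at a time. When placing a centre on $C_k$, avoid every other circle which passes through three of the earlier centres. This excludes finitely many points at each step. Any circle through four or more centres is then one of the $C_k$. Since $\sum k\cdot k^{-3}<\infty$, Theorem \ref{theo_circles} applies with $\epsilon=0$.
\end{proof}

\section{Real jumps from ellipses}
\label{sec_real}
By Theorem \ref{theo_circles} a real jump of a multi--centre metric has order two. To go further we pass to the dihedral metrics, where an ellipse takes the place of the circle.

\subsection{The dihedral twistor space}
Let $n\geq4$. The ALE metrics of type $D_n$ are parametrised by $n$--tuples $p=(\bp_1,\dots,\bp_n)$ of points in $\R^3$ with $\bp_i\neq\pm\bp_j$ for $i\neq j$. We again call these points centres, and assume that they are non--zero. The hypersurface $\ZZ'$ of Section \ref{sub_obstr} is
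\begin{equation}
\label{Dn}
x^2+zy^2-2Py=\frac1z\Big(\prod_{i=1}^n(p_i^2-z)-P^2\Big),\qquad P=\prod_{i=1}^np_i,
\end{equation}
where $(x,y,z)\in\OO(2n-2)\oplus\OO(2n-4)\oplus\OO(4)$, and $\sigma$ is the standard real structure on each summand. See \cite[\S4 and \S5.2]{Hcentral} and \cite[\S2]{Hnodal}, where $z$ has the opposite sign. Setting $w=P-zy$ gives
\begin{equation}
\label{Dn2}
w^2+zx^2=\prod_{i=1}^n(p_i^2-z).
\end{equation}
The $\OO(2)$--valued vector field
\begin{equation}
\label{field}
\mathcal K=w\,\p_x+x\,\p_y
\end{equation}
is tangent to the fibres of $\ZZ'\to\CP^1$. Where $\mathcal K\neq0$ the fibre is smooth, and $\mathcal K$ spans the kernel of $dz$ on it.

In what follows we allow the $\bp_i$ to be complex. Call a quartic $z\in H^0(\OO(4))$ {\em regular} if it has four distinct roots, and no two of
\[
z,\quad p_1^2-z,\quad\dots,\quad p_n^2-z
\]
have a common root. At a singular point of a fibre of $\ZZ'$ we have $x=w=0$, and either $z=P=0$, or $z=p_i^2=p_j^2$ for some $i\neq j$. Thus a section $(x,y,z)$ of $\ZZ'$ with regular $z$ avoids these points, and for real $p$ such sections form an open set of lines in $\ZZ$.

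For a regular $z$ let $E\subset\OO(2)$ be the elliptic curve $\eta^2=z(\lambda)$. Let $\iota$ be the involution $\eta\mapsto-\eta$, and $H$ the class of a fibre of $E\to\CP^1$. The divisors $G_i=\dv(p_i-\eta)\sim2H$ and $\iota G_i$ have mutually disjoint supports, which avoid the four branch points. By (\ref{Dn2}) a section of $\ZZ'$ over $z$ is the same as an element $\rho=w+\ii\eta x$ of $H^0(E,\OO(2n))$ such that
\begin{equation}
\label{rho}
\rho\cdot\iota^*\rho=\prod_i(p_i^2-z),\qquad\rho=P\ \mbox{ at the branch points}.
\end{equation}
Its divisor is $\sum(A_i+\iota B_i)$, where $A_i,B_i$ are effective and $A_i+B_i=G_i$. Let $\NN_p$ be the set of sections with regular $z$ and $\deg A_i=2$ for all $i$. It is open in the space of sections. For these sections put
\[
a_i=[A_i-H]\in\Pic^0(E).
\]
The following is a form of the constraint of \cite{CK,CH}. We include the proof, as we need $\sum a_i$ itself to vanish, and not only its double.

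\begin{lemma}
\label{lem_constraint}
Let $\YY_p$ be the variety of tuples $(z,A_1,\dots,A_n)$ with $z$ regular, $0\leq A_i\leq G_i$, and $\deg A_i=2$. Then $\NN_p$ is isomorphic to the subvariety of $\YY_p$ given by
\begin{equation}
\label{constraint}
a_1+\dots+a_n=0.
\end{equation}
If $p$ is real, then a section with regular $z$ is real if and only if $z$ is real and $\sigma A_i=B_i$ for all $i$. Such a section belongs to $\NN_p$, and $\NN_p$ contains points of $M$.
\end{lemma}
\begin{proof}
Let $R=\prod(p_i-\eta)$, $A=\sum A_i$ and $B=\sum B_i$. Given $\rho$, the function $\chi=\rho/R$ has divisor $\iota B-B$, satisfies $\chi\cdot\iota^*\chi=1$, and equals one at the branch points. Hence $\chi=(1+\chi)/\iota^*(1+\chi)$. The divisor $B+\dv(1+\chi)$ is therefore $\iota$--invariant and avoids the branch points, so it is a pull--back from $\CP^1$. Thus $B\sim nH$, and so $A\sim nH$.

Conversely, if $A\sim nH$, take $f\in H^0(E,\OO(n))$ with divisor $A$. Then $\rho=f\cdot\iota^*(R/f)$ satisfies (\ref{rho}). It is the only solution with its divisor, as $P\neq0$ at the branch points. Both constructions work in families.

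A section is real when $z$ is real and $\rho^\sigma=\iota^*\rho$. By uniqueness the latter condition is equivalent to $\sigma A_i=B_i$, which forces $\deg A_i=2$.

Finally, the locus $x=w=0$ has complex dimension one in $\ZZ$, so the lines which avoid it form a non--empty open subset of $M$. On such a line the kernel of $dz:N\to\OO(4)$ is $\OO(-2)$, which has no sections. Thus $z$ immerses this subset in the space $\R^5$ of real quartics. The real quartics which are not regular form a set of dimension three. Indeed, those with a repeated root are $\pm q^2$ with $q$ a real quadratic, and each of the other conditions fixes the complex value of $z$ at a root of some $p_i$ or $p_i\pm p_j$. So some points of $M$ have regular $z$.
\end{proof}

\subsection{Confocal quadrics and irreducibility}
The constraint (\ref{constraint}) can be expressed in terms of a pencil of quadrics (see \cite{ionas} for a related interpretation by Poncelet polygons). Write $z=\xi^TS\xi$, where $S$ is a symmetric $3\times3$ matrix, unique up to adding a multiple of the identity. The map $[\xi:\eta]$ embeds $E$ in $\CP^3$ as the base curve of the pencil
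\[
\mathcal Q_s:\ \eta^2=\xi^T(S+s)\xi,\qquad\mathcal Q_\infty:\ \xi^T\xi=0.
\]
We use the following classical facts about a smooth intersection of two quadrics (see e.g.\ \cite{GrH}). The roots of $\det(S+s)$ are simple. An effective divisor of degree two on $E$ spans a chord, which lies on exactly one quadric of the pencil. Two such divisors are linearly equivalent if and only if their chords belong to the same ruling of the same quadric. This gives a double covering
\[
s:\Pic^0(E)\longrightarrow\CP^1,\qquad s(a)=s(-a),\qquad s(0)=\infty,
\]
which maps the three points of order two to the roots of $\det(S+s)$.

The chord of $A_i$ lies in the plane $\eta=\bp_i\cdot\xi$. This plane misses the vertex of $\mathcal Q_\infty$, and meets $\mathcal Q_{s(a_i)}$ in a singular conic. Therefore $s(a_i)$ is finite, and
\begin{equation}
\label{confocal}
\det\big(S+s(a_i)-\bp_i\bp_i^T\big)=0.
\end{equation}
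If $2a_i\neq0$ this says that $\bp_i$ lies on the member $\bp^T(S+s(a_i))^{-1}\bp=1$ of a confocal family of quadrics. Conversely, if $2a\neq0$ and $\bp_i$ lies on the confocal quadric with parameter $s(a)$, then the plane is tangent to $\mathcal Q_{s(a)}$. It contains one chord from each ruling, so there is exactly one $A_i\leq G_i$ with $a_i=a$.

Let $\Pi\subset\R^3$ be the plane $Z=0$. From now on an {\em ellipse} means an ellipse in $\Pi$ centred at the origin.

\begin{prop}
\label{prop_irred}
Let $n\geq4$ be even, and let $C_1,\dots,C_n$ be ellipses, not necessarily distinct. For all $p\in C_1\times\dots\times C_n$ outside a proper algebraic subset, the variety $\NN_p$ is irreducible, and $\NN_p\subset M_\C$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_constraint} the second claim follows from the first. Replace each $C_i$ by its complexification, and let $\NN$ and $\YY$ be the total spaces of the families $\NN_p$ and $\YY_p$ over $\prod C_i$. The substitutions $(\bp_i,A_i)\mapsto(-\bp_i,\iota B_i)$ preserve $a_i$, and act freely on the base. We divide everything by them, which does not change the fibres.

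\smallskip
{\em Step 1. Every component of $\NN$ dominates the space $\C^5$ of quartics.}
The addition map $\mathrm{Sym}^2E\times\mathrm{Sym}^2E\to\mathrm{Sym}^4E$ is finite and flat. So $\YY$ has pure dimension $n+5$, and every component of $\NN$ has dimension at least $n+4$.

Fix $z$ with distinct roots, and let $\Gamma_i$ be the curve of pairs $(\bp_i,A_i)$, modulo sign. Each of its components covers $C_i/\pm1$. The fibre of $\NN$ over $z$ is open in the subvariety (\ref{constraint}) of $\prod\Gamma_i$. Call $z$ exceptional if some $a_i$ is constant on a component of $\Gamma_i$. If $z$ is not exceptional then the fibre has dimension at most $n-1$.

Write $C_i=\{\bp\in\Pi\otimes\C:\bp^TS_i^{-1}\bp=1\}$, where $S_i$ is a positive definite $2\times2$ matrix. If $z$ is exceptional then, by (\ref{confocal}), some matrix $T=S+s$ satisfies $\bp^T\adj(T)\bp=\det T$ on all of $C_i$. Equivalently, the upper left $2\times2$ block of $\adj(T)$ is $(\det T)S_i^{-1}$. There are three possibilities: $T$ is invertible and this block of $T^{-1}$ is prescribed, or $T$ has rank two and annihilates $(0,0,1)$, or $T$ has rank at most one. Each case leaves three parameters, and $T$ determines $z$.

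A component of $\NN$ which does not dominate $\C^5$ would thus have dimension at most $\max(4+(n-1),\,3+n)=n+3$. This is impossible.

\smallskip
{\em Step 2. $\NN$ is irreducible.}
By Step 1 it is enough to consider the fibre over a general $z$. This fibre has pure dimension $n-1$, and maps with finite fibres to the abelian variety
\[
\mathcal A=\{(a_1,\dots,a_n)\in\Pic^0(E)^n:\ a_1+\dots+a_n=0\}.
\]
So each of its components dominates $\mathcal A$. For a general $a\in\Pic^0(E)$ put $T=S+s(a)$, and let $G$ be the upper left block of $T^{-1}$. The points of $\Gamma_i$ over $a$ are the pairs $\pm\bp\in C_i$ with $\bp^T(G-S_i^{-1})\bp=0$. Thus $\Gamma_i\to\Pic^0(E)$ is generically a double covering, with discriminant
\[
\det(G-S_i^{-1})=\frac{\det(S-\widehat S_i+s)}{\det S_i\,\det(S+s)},\qquad
\widehat S_i=\begin{pmatrix}S_i&0\\0&0\end{pmatrix}.
\]
For general $S$ the cubic in the numerator has simple roots. It differs from $\det(S+s)$, as $S_i$ has non--zero trace. The discriminant therefore has a simple zero at a point $c_i\in\Pic^0(E)$, and the covering is branched there.

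Since $n\geq3$, the divisors $\{a_i=c\}$ and $\{a_j=c'\}$ in $\mathcal A$ are distinct whenever $i\neq j$. A small loop around a general point of $\{a_i=c_i\}$ therefore exchanges the sheets of the $i$th double covering, and of no other. The monodromy is transitive on the $2^n$ points over a general point of $\mathcal A$, which proves the claim.

\smallskip
{\em Step 3. $\NN_p$ has a distinguished component.}
Fix $p$ with $\bp_i\neq\pm\bp_j$, and use the entries of
\[
S=\begin{pmatrix}U&b\\b^T&0\end{pmatrix},\qquad b\in\C^2,
\]
as coordinates on the space of quartics. If $b=0$ then $s=0$ is a root of $\det(S+s)$. It is simple, so $U$ is invertible. Let $\tau$ be the corresponding point of order two, and define
\[
F_p=\{b=0,\ \ a_1=\dots=a_n=\tau\}\subset\YY_p.
\]
As $n$ is even, $F_p\subset\NN_p$. The plane $\eta=\bp_i\cdot\xi$ meets the cone $\mathcal Q_0$ in two chords, given by the linear factors of the binary form $U-\bp_i\bp_i^T$, and $A_i$ is a choice of one of them. So $F_p$ is a non--empty Zariski open subset of
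\[
\{(U,r_1,\dots,r_n):\ r_i^2=\det(U-\bp_i\bp_i^T)\}.
\]
This is a covering of $\C^3$ branched along $n$ distinct quadric cones. It is irreducible by the argument used for (\ref{Ycyc}).

We claim that $F_p$ contains a smooth point of $\NN_p$. At a general point of $F_p$ all the $p_i^2-z$ have simple roots, so $(U,b)$ are coordinates on $\YY_p$. Continue $\tau$ to the nearby curves, and let $\phi_i(U,b)$ be the flat coordinate of $a_i-\tau$ given by integrating $d\lambda/\eta$. The constraint is $\sum\phi_i=0$. Now $\phi_1^2$ is a non--vanishing multiple of $s(a_1)-s(\tau)$. Solving (\ref{confocal}) and $\det(S+s)=0$ for their small roots gives
\[
s(a_1)-s(\tau)=b^T\big((U-\bp_1\bp_1^T)^{-1}-U^{-1}\big)b+O(|b|^4).
\]
The quadratic term is not zero, so $d\phi_1\neq0$. Exchanging $A_1$ with $B_1$ gives another point of $F_p$, near which the constraint is $-\phi_1+\phi_2+\dots+\phi_n=0$. At one of these two points the constraint has non--zero differential, which proves the claim. Consequently $F_p$ is contained in exactly one irreducible component of $\NN_p$.

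\smallskip
Over a non--empty Zariski open subset of the base, the irreducible components of the fibres $\NN_p$ form a finite covering. By Step 2 its monodromy is transitive. The $F_p$ are the fibres of a subvariety of $\NN$, so the monodromy fixes the component found in Step 3. Hence this component is the only one. The real points are Zariski dense in $\prod C_i$, and the Proposition follows.
\end{proof}

\subsection{Real jumps of all even orders}
Let $C$ be an ellipse with semi--axes $\mathbf u,\mathbf v$, where $|\mathbf u|>|\mathbf v|$. Suppose that $n$ is even, that $\bp_1,\dots,\bp_m$ lie on $C$, and that the other centres lie in $\Pi$ inside $C$, but not at its foci. Then
\[
p_j=t_jc_j,\qquad c_j=u\cos\theta_j+v\sin\theta_j,\qquad 0<t_j\leq1,
\]
with $t_j=1$ exactly for $j\leq m$. Put $q_j=-u\sin\theta_j+v\cos\theta_j$ and $\kappa_j=\sqrt{1-t_j^2}$, and define
\begin{equation}
\label{realline}
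z_0=u^2+v^2,\qquad\rho_0=\prod_{j=1}^n(\kappa_j\eta+\ii t_jq_j).
\end{equation}

\begin{theo}
\label{theo_real}
Let $(M,g)$ be the ALE metric of type $D_n$ with these centres. Assume that $m\geq2$, and that $p$ is general in the sense of Proposition \ref{prop_irred} for some choice of $C_1,\dots,C_n$. Then (\ref{realline}) defines a real line $L\in M_\C$ with normal bundle
\[
\OO(2m-2)\oplus\OO(4-2m),
\]
and $L$ is a limit of real lines with normal bundle $\OO(1)\oplus\OO(1)$.
\end{theo}
\begin{proof}
We first check that $z_0$ is regular. The quadratics $u,v$ have no common root, and $u\pm\ii v$ have discriminant $4(|\mathbf u|^2-|\mathbf v|^2)\neq0$, so $z_0$ has simple roots. Moreover
\[
z_0-p_j^2=q_j^2+\kappa_j^2c_j^2.
\]
A common root of two of the quartics $z_0,\,p_j^2-z_0$ is a root of some $p_i$ or $p_i\pm p_j$, so the ratio $[u:v]$ is real there. At such a point $z_0\neq0$, and $z_0=p_j^2$ requires $\kappa_j=q_j=0$. This cannot hold for two indices, as $\bp_i\neq\pm\bp_j$.

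For $j\leq m$ the quartic $z_0-p_j^2=q_j^2$ has two antipodal double roots. For $j>m$ its roots are simple. Indeed, $q_j\pm\ii\kappa_jc_j$ has a double root only if $\mathbf q_j\perp\mathbf c_j$ and $|\mathbf q_j|=\kappa_j|\mathbf c_j|$, which means that $\bp_j$ is a focus.

The product of the $j$th factor of $\rho_0$ with its image under $\iota$ is $-\kappa_j^2z_0-t_j^2q_j^2=p_j^2-z_0$. At a branch point $v=\pm\ii u$, and so $\ii t_jq_j=\mp p_j$ with the same sign for all $j$. Since $n$ is even, $\rho_0$ satisfies (\ref{rho}), and $\rho_0^\sigma=\iota^*\rho_0$. By Lemma \ref{lem_constraint} and Proposition \ref{prop_irred} it defines a real line $L\in\NN_p\subset M_\C$.

Along $L$ we have $(w,x)=q_1\cdots q_m\,(w',x')$, where
\[
w'^2+z_0x'^2=\pm\prod_{j>m}(p_j^2-z_0).
\]
The right hand side has no repeated roots, so $w'$ and $x'$ have no common zero. The section (\ref{field}) of $N\otimes\OO(2)$ thus has exactly $2m$ zeros, and by Lemma \ref{lem_zeros} the order of $L$ is $2m-2$.

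It remains to deform $L$ through real lines. For $j\leq m$ let $\lambda_j$ be a root of $q_j$. For $z$ near $z_0$ the divisor $G_j$ has two points $\alpha_j,\beta_j\in E$ over a neighbourhood of $\lambda_j$. Put
\[
r_j=\int_{\beta_j}^{\alpha_j}\omega,\qquad\omega=\frac{d\lambda}{\eta}.
\]
Then $\delta_j(z)=r_j^2$ is holomorphic, and is a non--vanishing multiple of $(\lambda(\alpha_j)-\lambda(\beta_j))^2$. Its differential at $z_0$ is therefore a non--zero multiple of the evaluation map $\dot z\mapsto\dot z(\lambda_j)$. On real quartics this map is onto $\C$, and its kernel consists of the multiples of $q_j$.

Let $W\subset\R^5$ be any small ball of real quartics around $z_0$. The sets $\{\delta_j=0\}$ are submanifolds of codimension two in $W$, with distinct tangent spaces at $z_0$. Their complement is connected, and a small loop around a general point of $\{\delta_j=0\}$ changes the sign of $r_j$ only. So the choices of $(r_1,\dots,r_m)$ over this complement form a connected five--manifold $\widetilde W$.

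A point of $\widetilde W$ gives a point of $\YY_p$ close to $L$. For $j\leq m$ take
\[
A_j=\alpha_j+\sigma\beta_j,\qquad B_j=\beta_j+\sigma\alpha_j,
\]
and for $j>m$ continue $A_j$ from its value at $z_0$. Then $\sigma A_j=B_j$ for all $j$. Since $\sigma^*\omega=-\bar\omega$, the class $2a_j=[A_j-B_j]$ has flat coordinate $2\re r_j$ if $j\leq m$. The class $\sum_{j>m}2a_j$ vanishes at $z_0$ and changes sign under $\sigma$. Its flat coordinate is thus a real--valued analytic function $2\psi(z)$ with $\psi(z_0)=0$. Near $L$ the constraint (\ref{constraint}) is equivalent to its double, which is
\[
\Phi:=\re r_1+\dots+\re r_m+\psi(z)=0.
\]
Choose a real quartic $\dot z$ such that none of the numbers $d\delta_j(\dot z)$ is real. Along $z_0+t\dot z$, with $t\to0^+$, each $|\re r_j|$ is asymptotic to a positive multiple of $\sqrt t$, whereas $\psi=O(t)$. Choosing the signs of the $r_j$, we see that $\Phi$ takes both signs on $\widetilde W$. Its zero set disconnects $\widetilde W$, and so has dimension four. By Lemma \ref{lem_constraint} it consists of real lines of $\NN_p$.

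The lines of order greater than one form a subvariety of $\NN_p$ of complex dimension at most three, and the real ones among them have real dimension at most three. Hence there are real lines of order one over $W$. They tend to $L$ as $W$ shrinks.
\end{proof}

The real lines of order one carry a definite hyper--K\"ahler metric \cite{HKLR}. Those near $L$ do not belong to $M$, as $M$ is closed in the space of lines. They form another Riemannian region of the same irreducible complexification.

\begin{theo}
\label{theo_even}
An integer $k\geq2$ is the order of a real jump for some hyper--K\"ahler four--manifold if and only if it is even. For each even $k$ there is one dihedral ALE metric with real jumps of all the orders $2,4,\dots,k$, each a limit of real lines of order one. For each even $n\geq4$ there is an ALE metric of type $D_n$ with a real jump of the largest possible order $h=2n-2$.
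\end{theo}
\begin{proof}
Odd orders, and orders above $h$, are excluded by Proposition \ref{prop_obstr}. The last statement is Theorem \ref{theo_real} with $m=n$ and $C_1=\dots=C_n=C$.

For the second statement we can assume that $k\geq4$. Take congruent non--circular ellipses $C^{(m)}$, $m=2,\dots,k/2+1$, with distinct minor axes. A short arc of $C^{(m)}$ around an end of its minor axis lies inside all the other ellipses. Place $m$ centres on this arc. If the total number is odd, add one centre on a small ellipse inside all the $C^{(m)}$. A product of arcs is Zariski dense in the product of the ellipses. So the centres can be chosen general in the sense of Proposition \ref{prop_irred}, and away from the foci. Theorem \ref{theo_real} now applies to each $C^{(m)}$.
\end{proof}

Together with Section \ref{sub_example} this shows that the largest order of a jump is the Coxeter number in types $A_n$ and $D_{2n}$. We have not determined the largest order in types $D_{2n+1}$, $E_6$, $E_7$ and $E_8$, and our methods do not apply to K3 surfaces.

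\end{document}
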